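\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ba}{{\bf a}}
\newcommand{\bE}{{\bf E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large{\bf Heterophase averaging for extended defects of finite size}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Solids with dislocations or cracks can be described by averaging over the
positions of the defects. The existing averaging procedure, which leads to
renormalized replica Hamiltonians, is defined by shrinking the regions of the
phases to zero volume. Here the averaging is carried out for defects of finite
size, with the thermodynamic limit taken first, for arbitrary finite-range
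quantum lattice Hamiltonians. For long, randomly oriented defects of any bounded
thickness, the grand potential is proved to approach the minimum, over
homogeneous Poisson ensembles, of the frozen potential plus a mixing-entropy
term. For thin defects, the frozen potential reduces to that of the replica
Hamiltonians, with a power-law error bound that holds through phase transitions.
The earlier theory is recovered as a limiting case. Counterexamples show that
thinness and random orientation cannot be dropped, and that the condition imposed
on the defect energy is sharp up to a constant factor. The results are
illustrated by a lattice model with regions of disorder.
\end{abstract}

\section{Introduction}

Dislocations and cracks are narrow in some directions and long in others
\cite{Hirth}. A macroscopic measurement does not resolve them one by one, so the
theory of a sample containing them has to include an average over their positions.

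Yukalov and Yukalova \cite{YY22}, following Ref. \cite{Y91}, treat the defects
as regions of a second phase. They conclude that the averaging replaces the
indicator function of each phase by a number, its geometric probability, which is
then found by minimizing the grand potential of the resulting replica
Hamiltonians. The method has since been reviewed in Refs. \cite{YY23,YY26}. Its
averaging measure is defined by dividing the phases into cells whose number tends
to infinity and whose volumes tend to zero; see Eq. (49) of Ref. \cite{Y10} and
Eq. (58) of Ref. \cite{YY26}. The final formulas therefore contain neither the
size nor the shape of a defect, and they do not tell how accurate they are for
defects that have a size. The question is not a formal one, because in a large
sample such defects can adapt their positions to the lattice and to each other.

In this paper, the averaging is done for rods and plates of length $L$ and volume
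$v$, with the sample made infinite first. The defects are given their own
temperature $T_D$, as in two-temperature ensembles \cite{CPS,AN} and in the
thermodynamic theory of dislocations \cite{LBL}. The annealed and frozen averages
of Ref. \cite{YY22} are the cases $T_D=T$ and $T_D=\infty$. We obtain a
variational formula for the grand potential that holds for defects of any bounded
thickness. For thin defects it becomes the replica formula, supplemented by an
entropy term and an error bound. We also show that the formulas fail when the
energy of one defect exceeds $T_D\ln L$ by a large enough constant factor. No
mean-field approximation is made for the particles.

The proof uses several known ideas. Representing a partition function by a
controlled birth process is standard \cite{BDM}. Eldan \cite{Eldan} used a related
stochastic construction to derive mean-field formulas of the type introduced in
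Ref. \cite{CD}. Our Fourier estimate is a version of velocity averaging
\cite{GLPS}. That sufficiently regular stationary systems of nonparallel lines are
mixtures of Poisson systems is known from the work of Davidson, Papangelou, and
Kallenberg \cite{Kallenberg}. The closest precedents for the form of the answer
are Onsager's theory of rods \cite{Onsager}, the Lebowitz--Penrose theorem
\cite{LP}, and the mean-field theory of penetrable spheres \cite{WR}. What is added
here is the variational formula for a general short-range quantum system coupled
to the defects, together with its range of validity.

Temperatures are measured in units of energy, and lengths in lattice spacings.

\section{Spatial distribution of defects}

The sample is a periodic cube of integer side and volume $V$, in $d\geq2$
dimensions, carrying the lattice $\mathbb Z^d$. The limit $V\to\infty$ always
comes first. Accordingly, the side of the sample is assumed to be much larger than
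all other lengths, and $o(1)$ refers to this limit unless stated otherwise.

The shape and the volume of a defect are
\be
\label{1}
K=[-L/2,L/2]^k\times\Gamma\;,\qquad v=\sigma L^k
\qquad(L\geq2,\;\;1\leq k\leq d-1)\;.
\ee
The cross-section $\Gamma\subset\mathbb R^{d-k}$ is any Borel set of measure
$\sigma>0$ lying within a fixed distance $\rho$ of the origin. For $d=3$, the case
$k=1$ describes dislocation cores and the case $k=2$ describes cracks. A defect
$y=(x,g)$, with center $x$ and orientation $g\in SO(d)$, occupies the set $x+gK$.
Defects may overlap. The indicator of the ordered phase is
\be
\label{2}
\xi(r)=\left\{\begin{array}{ll}
1\;, & r \text{ belongs to no defect}\;,\\
0\;, & \text{otherwise}\;,\end{array}\right.
\ee
so that, in the notation of Ref. \cite{YY22}, $\xi_1=\xi$ and $\xi_2=1-\xi$.

Let $Q$ be a probability distribution of orientations with a bounded density with
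respect to the Haar measure. We write $E_u$ for the average over the Poisson
ensemble of defects with the intensity
\be
\label{3}
\frac{u}{v}\;dx\,Q(dg)\;,
\ee
and call the bounded function $u\geq0$ the {\it coverage}. The ensemble is
{\it homogeneous} if $u=u(g)$ does not depend on $x$. The a priori ensemble has a
constant coverage $u_0>0$.

For a set of vectors $\ba=(a_1,\ldots,a_m)$ with $a_1=0$, put
\be
\label{4}
\xi_\ba(r)=\prod_{i=1}^m\xi(r+a_i)\;,\qquad
K_{\ba g}=\bigcup_{i=1}^m(gK-a_i)\;,\qquad
\kappa_\ba(g)=\frac{|K_{\ba g}|}{v}\in[1,m]\;.
\ee
The product $\xi_\ba(r)$ vanishes exactly when $r\in x+K_{\ba g}$ for some defect.
In a homogeneous ensemble this gives the usual formula of the Boolean model
\cite{CSKM},
\be
\label{5}
E_u\,\xi_\ba(r)=\exp\left\{-\int u\,\kappa_\ba\,dQ\right\}\;.
\ee
In particular, the geometric probability of the ordered phase is
\be
\label{6}
w[u]=\exp\left\{-\int u\,dQ\right\}\;.
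\ee

By a {\it polynomial functional} we mean a finite sum
\be
\label{7}
F(\xi)=\sum_m\int F_m(r_1,\ldots,r_m)\,\xi(r_1)\cdots\xi(r_m)\,dr_1\cdots dr_m
\ee
with bounded kernels of bounded support. It is defined for all measurable $\xi$
with values in $[0,1]$, including constants $\xi\equiv w$. Sums and products of
such functionals are of the same type. For a homogeneous ensemble we write
$\overline F[u]=E_uF(\xi)$.

\section{Thermodynamic potentials of the mixture}

Each lattice site carries a finite-dimensional space of states. The grand
Hamiltonian is
\be
\label{8}
H(\xi)=\sum_jh_j(\xi)\;,
\ee
where $h_j$ is the translate of $h_0$ by the lattice vector $j$. The Hermitian
operator $h_0(\xi)$ acts on finitely many sites (and is even, in the case of
fermions), and its matrix elements are polynomial functionals. This includes the
two-phase Hamiltonians $H_1(\xi_1)\oplus H_2(\xi_2)$ of Ref. \cite{YY22} with
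bounded finite-range interactions, once the field operators are expanded in
finitely many smooth, compactly supported orbitals per site. Since the kernels are
bounded and local, there is a constant $J>0$, independent of $V$, such that
\be
\label{9}
\|H(\xi)-H(\xi')\|\leq J\int|\xi(r)-\xi'(r)|\,dr\;.
\ee
Thus one defect changes the energy by at most $Jv$.

The potential of a given configuration is
\be
\label{10}
\Om(\xi)=-T\ln\Tr e^{-H(\xi)/T}\;.
\ee
We repeatedly use the fact that a change of the Hamiltonian changes this potential
by no more than the norm of that change \cite{Ruelle}. The grand potential of the
mixture is
\be
\label{11}
\Om_D=-T_D\ln E_{u_0}\,e^{-\Om(\xi)/T_D}\;.
\ee
For $T_D=T$ this is $-T\ln\Tr E_{u_0}e^{-H(\xi)/T}$, the annealed potential of
Ref. \cite{YY22}. An observable $A(\xi)$ of the form (\ref{8}) has the average
\be
\label{12}
\langle A\rangle=E_{u_0}\left[e^{(\Om_D-\Om(\xi))/T_D}\;
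\frac{\Tr A(\xi)e^{-H(\xi)/T}}{\Tr e^{-H(\xi)/T}}\right]\;.
\ee

We shall compare $\Om_D/V$ with the {\it frozen potential} of a homogeneous
ensemble and with the {\it replica potential},
\be
\label{13}
\om_{fr}[u]=\lim_{V\to\infty}\frac{E_u\Om(\xi)}{V}\;,\qquad
\widetilde\om(w)=\lim_{V\to\infty}\frac{\Om(w)}{V}\;.
\ee
Both limits exist, as is shown in Sec. 7. The second is the potential of the
renormalized Hamiltonian $H(w)$, which in the two-phase case is
$H_1(w)\oplus H_2(1-w)$.

The parameters of the theory are
\be
\label{14}
\theta=\frac{T_D}{v}\;,\qquad U=u_0\,e^{J/\theta}\;,\qquad
\ep=\frac{1+U}{L^{1/4}}\;.
\ee
The entropy cost of changing the coverage is expressed through
\be
\label{15}
\vp(u)=u\ln\frac{u}{u_0}-u+u_0\;,\qquad S[u]=\int\vp(u)\,dQ\;,\qquad
I(w)=\vp(-\ln w)\;.
\ee
The function $\vp$ is convex and nonnegative, so that $S[u]\geq I(w[u])$, with
equality for constant $u$.

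The letter $c$ denotes constants that may change from line to line. They depend
only on $d$, $\rho$, the bound on the density of $Q$, and the Hamiltonian or
functional in question. They do not depend on $V$, $L$, $\Gamma$, $T$, $T_D$, or
$u_0$.

\section{Sequential creation of defects}

An upper bound on $\Om_D$ comes from the Gibbs variational principle. The entropy
of a Poisson ensemble with coverage $u(x,g)$, relative to the a priori ensemble,
is $v^{-1}\iint\vp(u)\,dx\,dQ$. Hence
\be
\label{16}
\Om_D\leq E_u\Om(\xi)+\theta\iint\vp(u)\,dx\,dQ\;.
\ee

For a lower bound, we create the defects one at a time during an auxiliary time
$0\leq t\leq1$, in the manner of Ref. \cite{BDM}. For a finite set $X$ of defects,
let $z_t(X)$ be the mean of $e^{-\Om/T_D}$ after an independent Poisson set with
coverage $(1-t)u_0$ has been added to $X$. Then $z_1=e^{-\Om/T_D}$,
$z_0(\emptyset)=e^{-\Om_D/T_D}$, and
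\be
\label{17}
\frac{\partial z_t(X)}{\partial t}=
-\,\frac{u_0}{v}\iint\left[z_t(X\cup y)-z_t(X)\right]dx\,dQ\;.
\ee
Let the set $X_t$ start empty and acquire defects at the rate
$v^{-1}u_t(x,g)\,dx\,Q(dg)$, where
\be
\label{18}
u_t(x,g)=u_0\,\frac{z_t(X_{t-}\cup y)}{z_t(X_{t-})}\leq U\;.
\ee
The bound follows from (\ref{9}). Denote by $\xi^t$ the indicator (\ref{2}) of
$X_t$, and by $\bE$ the average over this process.

The total rate is bounded, and so is $\ln z_t$. We may therefore apply Dynkin's
formula to $\ln z_t(X_t)$. By (\ref{17}), the time derivative contributes
$v^{-1}\iint(u_0-u_t)\,dx\,dQ$, while the jumps contribute
$v^{-1}\iint u_t\ln(u_t/u_0)\,dx\,dQ$. This gives the identity
\be
\label{19}
\Om_D=\bE\,\Om(\xi^1)+\theta\,\bE\int_0^1dt\iint\vp(u_t)\,dx\,dQ\;.
\ee

Define the random local coverage by averaging the rate over all defects of a given
orientation that pass through the point $r$:
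\be
\label{20}
\bar u_t(r,g)=\frac1v\int_{gK}u_t(r-s,g)\,ds\;,\qquad
\bar u(r,g)=\int_0^1\bar u_t(r,g)\,dt\;.
\ee
Jensen's inequality turns (\ref{19}) into
\be
\label{21}
\Om_D\geq\bE\,\Om(\xi^1)+\theta\,\bE\int S[\bar u(r,\cdot)]\,dr\;.
\ee
It remains to show that, near a typical point $r$, the configuration $\xi^1$ looks
like a homogeneous Poisson one with the coverage $\bar u(r,\cdot)$.

\section{Averaging over phase configurations}

This section states the results, and Secs. 6--8 contain the proofs. Let $R$ be the
smallest integer not below $\sqrt L$, and let $B_r=r+[0,R)^d$. This box contains
$R^d$ lattice sites. The box average of a functional is
\be
\label{22}
F_r(\xi)=\frac{1}{R^d}\sum_{j\in B_r}F(\xi(\cdot+j))\;.
\ee

\vskip 2mm
{\bf Theorem 1}. Let defects be created with any predictable rate
$0\leq u_t(x,g)\leq U$, which may depend on the whole previous history. Then, for
every polynomial functional $F$,
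\be
\label{23}
\frac1V\int\bE\left|F_r(\xi^1)-\overline F[\bar u(r,\cdot)]\right|dr\leq c\,\ep\;.
\ee

\vskip 2mm
{\bf Theorem 2}. Fix the Hamiltonian, $T$, and $u_0$. Let $L\to\infty$, while
$\Gamma$ and $\theta$ vary in any way compatible with
\be
\label{24}
\theta\ln L\geq5J\;,\qquad\text{that is,}\qquad Jv\leq\frac15\,T_D\ln L\;.
\ee
Then
\be
\label{25}
\lim_{L\to\infty}\;\limsup_{V\to\infty}\;
\left|\,\frac{\Om_D}{V}-\inf_u\left\{\om_{fr}[u]+\theta S[u]\right\}\right|=0\;,
\ee
where the infimum is over the homogeneous coverages $u(g)$.

\vskip 2mm
{\bf Theorem 3}. For all values of the parameters and every homogeneous coverage,
\be
\label{26}
\left|\,\om_{fr}[u]-\widetilde\om(w[u])\,\right|\leq c\,\sqrt\sigma\;.
\ee
The grand potential of the mixture satisfies
\be
\label{27}
\limsup_{V\to\infty}\;\left|\,\frac{\Om_D}{V}-
\min_{0<w\leq1}\left\{\widetilde\om(w)+\theta I(w)\right\}\right|
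\leq c\,\sqrt{\sigma+\ep}\;.
\ee

\vskip 2mm
{\bf Theorem 4}. Fix $T$, $\theta$, and $u_0$, and let $\widetilde\om(w,s)$ be the
replica potential of $H+sA$. Suppose that the minimum in (\ref{27}) is attained at
a single point $w_*$ and that $\widetilde\om(w_*,s)$ is differentiable at $s=0$.
Then, as $L\to\infty$ and $\sigma\to0$,
\be
\label{28}
\limsup_{V\to\infty}\left|\,\frac{\langle A\rangle}{V}-A_*\right|\to0\;,\qquad
A_*=\lim_{V\to\infty}\frac{\Tr A(w_*)e^{-H(w_*)/T}}{V\,\Tr e^{-H(w_*)/T}}\;.
\ee

\vskip 2mm
{\bf Remark}. Condition (\ref{24}) gives $\ep\leq(1+u_0)L^{-1/20}$. In the
annealed case $T_D=T$, at fixed $T$, it also forces $\sigma=v/L^k\to0$. For defects
of a fixed volume $v$, the annealed potential per site therefore equals
$\min_w\{\widetilde\om(w)+TI(w)/v\}$ up to $O(L^{-1/8})$. If instead $v\to\infty$
under condition (\ref{24}), then $\theta\to0$, and the continuity of
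$\widetilde\om$ gives
\be
\label{29}
\frac{\Om_D}{V}\;\to\;\min_{0\leq w\leq1}\widetilde\om(w)\;.
\ee
This is the rule of Theorem 2 of Ref. \cite{YY22}, now derived for defects whose
volume grows. The same rule results if the limiting expression is also minimized
over $u_0$, which corresponds to leaving the phase fraction free a priori, as is
done there. Inequality (\ref{26}) quantifies the remark made in Ref. \cite{YY22}
about frozen phases.

\section{Averaging of polynomial functionals}

Here we prove Theorem 1. By linearity, it is enough to consider one term of
(\ref{7}), with $m\geq1$. Put
$$
f_\ba(s)=\sum_{j\in\mathbb Z^d}F_m(s-j,\,s-j+a_2,\ldots,s-j+a_m)\;.
$$
This function is bounded and periodic in $s$, and it vanishes for $\ba$ outside a
bounded set. Let $\bar f_\ba$ be its mean over a unit cell, and define
\be
\label{30}
\eta_t(r)=\frac1{R^d}\int_{B_r}f_\ba(s)\,\xi^t_\ba(s)\,ds\;,\qquad
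\eta_0(r)=\bar f_\ba\;.
\ee
With $d\ba=da_2\cdots da_m$, Eqs. (\ref{22}) and (\ref{5}) give
$$
F_r(\xi^1)=\int\eta_1(r)\,d\ba+O\left(\frac1R\right)\;,\qquad
\overline F[u]=\int\bar f_\ba\exp\left\{-\int u\,\kappa_\ba\,dQ\right\}d\ba\;.
$$
The error in the first formula comes from the boundary layer of $B_r$, and
$1/R\leq\ep$. Thus it suffices to prove, uniformly for bounded $\ba$, that
\be
\label{31}
\frac1V\int\bE\left|\eta_1(r)-\bar f_\ba
\exp\left\{-\int\bar u(r,g)\,\kappa_\ba(g)\,Q(dg)\right\}\right|dr\leq c\,\ep\;.
\ee

{\it Balance equation}. The product $\xi^t_\ba(s)$ drops from one to zero at the
rate $b_t(s)$, which we compare with $\bar b_t(r)$:
$$
b_t(s)=\frac1v\int Q(dg)\int_{K_{\ba g}}u_t(s-s',g)\,ds'\;,\qquad
\bar b_t(r)=\int\bar u_t(r,g)\,\kappa_\ba(g)\,Q(dg)\;.
$$
Separating the compensator of the jumps of $\eta_t(r)$, we get
\be
\label{32}
d\eta_t=-\bar b_t(r)\,\eta_t\,dt+\zeta_t(r)\,dt+d\cM_t(r)\;,\qquad
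|\zeta_t(r)|\leq\frac{c}{R^d}\int_{B_r}|b_t(s)-\bar b_t(r)|\,ds\;,
\ee
where $\cM_t(r)$ is a martingale of finite variation starting at zero. This linear
equation is solved path by path:
$$
\eta_1=\bar f_\ba\,G_0+\int_0^1G_t\,(\zeta_t\,dt+d\cM_t)\;,\qquad
G_t=\exp\left\{-\int_t^1\bar b_{t'}(r)\,dt'\right\}\;.
$$
The function $G_t$ is continuous, positive, and nondecreasing, with $G_1=1$.
Integrating the last term by parts gives
\be
\label{33}
|\eta_1-\bar f_\ba G_0|\leq\int_0^1|\zeta_t|\,dt+2\sup_t|\cM_t|\;.
\ee
Since $G_0$ is the exponential in (\ref{31}), we only have to estimate the two
terms on the right.

{\it Fluctuation term}. A new defect changes $\eta_t(r)$ by at most $c\,D(x,g)$,
where $D=R^{-d}|B_r\cap(x+K_{\ba g})|$. The set $K_{\ba g}$ consists of $m$ pieces,
each lying within the distance $\rho$ of a $k$-plane. Therefore
$D\leq cR^{k-d}\leq c/R$. Also, $v^{-1}\iint D\,dx\,dQ=\int\kappa_\ba\,dQ\leq m$.
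Hence
$$
\bE\,\cM_1^2\leq\frac{cU}{v}\iint D^2\,dx\,dQ\leq\frac{cU}{R}\;,
$$
and Doob's inequality yields
\be
\label{34}
\bE\sup_t|\cM_t|\leq c\,\sqrt{U/R}\;.
\ee

{\it Drift term}. Fix $t$, a realization of the process, and $l\in[0,R)^d$. The
difference of the rates is a sum of convolutions,
$$
b_t(r+l)-\bar b_t(r)=\iint u_t(x,g)\,\chi_g(r-x)\,dx\,dQ\;,\qquad
\chi_g=\frac1v\left[{\bf 1}_{K_{\ba g}-l}-\kappa_\ba(g)\,{\bf 1}_{gK}\right]\;.
$$
Parseval's identity in $r$ and the Cauchy--Schwarz inequality in $g$ give
\be
\label{35}
\frac1V\int|b_t(r+l)-\bar b_t(r)|^2\,dr\leq
U^2\,\sup_{p\in\mathbb R^d}\int|\hat\chi_g(p)|^2\,Q(dg)\;,
\ee
where $\hat\chi_g(p)=\int\chi_g(s)e^{-ip\cdot s}ds$.

To estimate this transform, pass to the frame of the defect. Write
$g^{-1}(a_i+l)=(\alpha_i,\alpha_i')$ and $g^{-1}p=(q,q')$, with the first components
in $\mathbb R^k$ and the second in $\mathbb R^{d-k}$. The vectors $\alpha_i$ and
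$\alpha_i'$ have lengths at most $cR$. Removing the shift $\alpha_i$ alters the
$i$-th copy of $K$ by a set of volume at most $cvR/L$. So, up to a set of volume
$cvR/L$, the set $g^{-1}(K_{\ba g}-l)$ coincides with
$[-L/2,L/2]^k\times\Gamma'$, where $\Gamma'=\bigcup_i(\Gamma-\alpha_i')$. In
particular, $\kappa_\ba(g)=|\Gamma'|/\sigma+O(R/L)$, and
\be
\label{36}
\hat\chi_g(p)=\prod_{i=1}^k\frac{\sin(Lq_i/2)}{Lq_i/2}\;\cdot\;
\frac1\sigma\int\left[{\bf 1}_{\Gamma'}(s)-
\frac{|\Gamma'|}{\sigma}\,{\bf 1}_\Gamma(s)\right]e^{-iq'\cdot s}\,ds
+O\left(\frac RL\right).
\ee
The function in the square brackets has zero integral, has $L^1$ norm at most
$2m\sigma$, and is supported in a ball of radius $cR$ about the origin. The second
factor is therefore at most $c\min(1,R|p|)$ in modulus. The first factor is at most
$\min(1,2/(L|q_1|))$.

Now $q_1$ is the projection of $p$ on the first axis of the defect. Because $Q$ has
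a bounded density, $Q\{|q_1|\leq\tau|p|\}\leq c\tau$ for all $\tau>0$ and $p\neq0$.
It follows that the mean square of the first factor is at most $c/(L|p|)$. Hence
\be
\label{37}
\int|\hat\chi_g(p)|^2\,Q(dg)\leq
c\,\frac{\min(1,R|p|)^2}{L|p|}+c\,\frac{R^2}{L^2}\leq c\,\frac RL\;.
\ee
For $p=0$ the final bound also holds, since $\hat\chi_g(0)=0$.

By (\ref{35}) and (\ref{37}), the spatial mean of $|\zeta_t(r)|$ is at most
$cU\sqrt{R/L}$. Together with (\ref{33}) and (\ref{34}), this bounds the left side
of (\ref{31}) by $c\,(U\sqrt{R/L}+\sqrt{U/R})\leq c\,\ep$. Theorem 1 is proved.

\section{Reduction to homogeneous ensembles}

For a cube $\Delta$ of $n^d$ sites, let $\Om_\Delta(\xi)$ be the potential
(\ref{10}) with the trace taken over $\Delta$, keeping only the terms $h_j$ that act
inside $\Delta$. Pack the sample with translates of $\Delta$, leaving $o(V)$ sites
uncovered. Discard the terms that do not act inside a single cube; their total norm
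is at most $cV/n+o(V)$. The trace then factorizes. Averaging over all lattice
translations of the packing gives
\be
\label{38}
\left|\,\Om(\xi)-\frac1{n^d}\sum_j\Om_{\Delta+j}(\xi)\right|\leq\frac{cV}{n}+o(V)\;,
\ee
uniformly in $\xi$. Neither $\Om_{\Delta+j}(w)$ nor $E_u\Om_{\Delta+j}(\xi)$ depends
on $j$ or, in a large sample, on $V$. Since $n$ is arbitrary, the limits (\ref{13})
exist, and
\be
\label{39}
\left|\,\om_{fr}[u]-\frac{E_u\Om_\Delta(\xi)}{n^d}\right|\leq\frac cn\;,\qquad
\left|\,\widetilde\om(w)-\frac{\Om_\Delta(w)}{n^d}\right|\leq\frac cn\;.
\ee

We can now prove Theorem 2. The upper bound on $\Om_D/V$ is (\ref{16}) for
homogeneous $u$. For the lower bound, take $\delta>0$ and choose $n$ such that
$c/n\leq\delta$. The quantity $n^{-d}\Om_\Delta(\xi)$ is a continuous function of
finitely many bounded polynomial functionals, namely the real and imaginary parts
of the matrix elements of the Hamiltonian of $\Delta$. By the Weierstrass theorem,
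it differs by at most $\delta$, for all $\xi$, from a polynomial in them. That
polynomial is a functional $F$ of the form (\ref{7}), and it does not depend on $L$,
$\Gamma$, or $\theta$. Since $\int F_r(\xi)\,dr=\sum_jF(\xi(\cdot+j))$,
Eqs. (\ref{38}) and (\ref{39}) give
$$
\left|\,\Om(\xi)-\int F_r(\xi)\,dr\right|\leq2\delta V+o(V)\;,\qquad
\left|\,\overline F[u]-\om_{fr}[u]\right|\leq2\delta\;.
$$
Inserting the first inequality in (\ref{21}), and then using Theorem 1 and the
second inequality, we find
\begin{align}
\frac{\Om_D}{V}&\geq\frac1V\,\bE\int\left\{\overline F[\bar u(r,\cdot)]+
\theta S[\bar u(r,\cdot)]\right\}dr-2\delta-c_F\,\ep-o(1)\nonumber\\
&\geq\inf_u\left\{\om_{fr}[u]+\theta S[u]\right\}-4\delta-c_F\,\ep-o(1)\;,
\label{40}
\end{align}
where $c_F$ is the constant of Theorem 1 for $F$. Under condition (\ref{24}),
$\ep\to0$ as $L\to\infty$. Letting $\delta\to0$ afterwards proves Theorem 2.

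\section{Thin defects and replica Hamiltonians}

We first show that, for every polynomial functional and every homogeneous coverage,
\be
\label{41}
\left|\,\overline F[u]-F(w[u])\right|\leq c\,\sigma\;.
\ee
Let $\gamma_g(s)=|gK\cap(gK+s)|/v$. The inclusion--exclusion inequality gives
$$
0\leq m-\kappa_\ba(g)\leq\sum_{i<i'}\gamma_g(a_i-a_{i'})\;.
$$
Put $\lambda=\int u\,dQ$. Both $\int u\kappa_\ba\,dQ$ and $m\lambda$ are at least
$\lambda$, so that (\ref{5}) implies
$$
0\leq E_u\xi_\ba-w[u]^m\leq e^{-\lambda}\sum_{i<i'}\int u(g)\,
\gamma_g(a_i-a_{i'})\,Q(dg)\;.
$$
The integral of $\gamma_g$ over a ball does not exceed the largest volume that a
ball of the same radius cuts out of $K$, which is at most $c\sigma$. Integrating over
bounded $\ba$ and using $\lambda e^{-\lambda}\leq1$, we obtain (\ref{41}).

To prove Theorem 3, introduce the functional
\be
\label{42}
W(\xi,w)={\rm tr}\,[h_0(\xi)-h_0(w)]^2\;\geq\;\|h_0(\xi)-h_0(w)\|^2\;,
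\ee
with the trace over the sites on which $h_0$ acts. It is a polynomial in $w$ whose
coefficients are polynomial functionals of $\xi$, and $W(w,w)=0$. Applying
(\ref{41}) to each coefficient gives
\be
\label{43}
E_u\,W(\xi,w[u])\leq c\,\sigma\;.
\ee
Therefore $E_u\|H(\xi)-H(w[u])\|\leq cV\sqrt\sigma$, which proves (\ref{26}). The
upper bound in (\ref{27}) follows from (\ref{16}) and (\ref{26}) with the constant
coverage $u=-\ln w$.

For the lower bound, set $w(r)=w[\bar u(r,\cdot)]$, and let $W_r$ be the box average
(\ref{22}) of $W$. Theorem 1, applied to each coefficient of $W$, and
inequality (\ref{43}) give
\be
\label{44}
\frac1V\int\bE\,W_r(\xi^1,w(r))\,dr\leq c\,(\sigma+\ep)\;.
\ee
Let $\Om_r$ be the potential of the cube of sites lying in $B_r$. By (\ref{42}), the
Cauchy--Schwarz inequality, and (\ref{39}),
$$
\frac{\Om_r(\xi^1)}{R^d}\geq\widetilde\om(w(r))-\frac cR-\sqrt{W_r(\xi^1,w(r))}\;.
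$$
On the other hand, inequality (\ref{38}) with $n=R$ says that $\Om(\xi)$ differs from
$R^{-d}\int\Om_r(\xi)\,dr$ by at most $cV/R+o(V)$. We substitute these two relations
in (\ref{21}) and use (\ref{44}), $S[\bar u(r,\cdot)]\geq I(w(r))$, and
$1/R\leq\sqrt\ep$. The result is
\be
\label{45}
\frac{\Om_D}{V}\geq\frac1V\,\bE\int\left\{\widetilde\om(w(r))+\theta I(w(r))\right\}dr
-c\,\sqrt{\sigma+\ep}-o(1)\;.
\ee
The integrand is not below its minimum over $w$, and Theorem 3 is proved.

For Theorem 4, replace $H$ by $H+sA$. The potential (\ref{10}) is concave in $s$, and
so is $\Om_D$, by H\"older's inequality. The derivative of $\Om_D$ at $s=0$ is
$\langle A\rangle$. By Theorem 3, $\Om_D/V$ converges to
$\om_*(s)=\min_w\{\widetilde\om(w,s)+\theta I(w)\}$. Derivatives of concave functions
converge wherever the limit is differentiable (Griffiths' lemma \cite{Griffiths}).
The same lemma identifies $A_*$ with $\partial_s\widetilde\om(w_*,0)$. It is thus
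enough to show that $\om_*'(0)=A_*$.

Taking $w_*$ as a trial point gives $\om_*(s)-\om_*(0)\leq sA_*+o(s)$. Conversely,
let $w_s$ be a minimizer for the given $s$. As $s\to0$, the function
$\widetilde\om(w,s)$ converges uniformly in $w$, so the uniqueness of $w_*$ implies
$w_s\to w_*$. For $0<s/s'<1$, concavity gives
$$
\om_*(s)-\om_*(0)\geq\widetilde\om(w_s,s)-\widetilde\om(w_s,0)\geq
\frac{s}{s'}\left[\widetilde\om(w_s,s')-\widetilde\om(w_s,0)\right]\;.
$$
Letting first $s\to0$ and then $s'\to0$, from either side, we get
$\om_*(s)-\om_*(0)\geq sA_*+o(s)$. This proves Theorem 4.

\section{Geometric phase probabilities}

Consider the minimum in (\ref{27}) in the variable $u=-\ln w$. By (\ref{9}), the
function $\widetilde\om(e^{-u})$ has Lipschitz constant at most $J$, while
$\vp'(u)=\ln(u/u_0)$. The sum $\widetilde\om+\theta\vp$ therefore decreases for
$u<u_0e^{-J/\theta}$ and increases for $u>u_0e^{J/\theta}$. So the minimum exists,
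and every minimizer obeys
\be
\label{46}
\exp\left(-u_0e^{J/\theta}\right)\leq w\leq\exp\left(-u_0e^{-J/\theta}\right)\;.
\ee
For $\theta>0$ both phases are always present. If $\widetilde\om$ is differentiable at
the minimizer, the condition $\widetilde\om'(w)=0$ of Ref. \cite{YY22} is replaced by
\be
\label{47}
\widetilde\om'(w)=\frac{\theta}{w}\,\ln\frac{u}{u_0}\;,\qquad\text{or}\qquad
u=u_0\exp\left(-\,\frac{e_D}{T_D}\right)\;,\quad e_D=-v\,w\,\widetilde\om'(w)\;.
\ee
A new defect converts on average the volume $vw$ of the ordered phase, so $e_D$ is
its formation potential. Equation (\ref{47}) has the form of the Boltzmann law used
for dislocations in Ref. \cite{LBL}, with $e_D$ now determined self-consistently by
the replica Hamiltonians.

For thick defects the weights are no longer integer powers of $w$. For example, at
constant coverage Eq. (\ref{5}) gives
\be
\label{48}
E_u\,\xi(r)\xi(r')=w^{\,2-\gamma(r-r')}\;,\qquad\gamma=\int\gamma_g\,Q(dg)\;.
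\ee
The mean weight of a pair interaction in the ordered phase is close to $w$ at
distances small compared with the defect thickness. It approaches the replica value
$w^2$ only at larger distances.

\section{Crystal with regions of disorder}

Let $e_{jf}=0,1$ be the occupation of site $j$ in the phase $f=1,2$, and let
$\xi_{jf}$ be the integral of $\xi_f$ over the unit cell of this site. For a symmetric
finite-range interaction $\Phi_{ij}=\Phi(i-j)$, take
\be
\label{49}
H(\xi)=\sum_f\left[\frac12\sum_{i\neq j}\Phi_{ij}\,\xi_{if}\,\xi_{jf}\,e_{if}\,e_{jf}
-\mu\sum_j\xi_{jf}\,e_{jf}\right]\;.
\ee
For $\xi\equiv w$ this is the lattice model of Ref. \cite{YY22}. Inequality (\ref{9})
holds with $J=|\mu|+\sum_{j\neq0}|\Phi_{0j}|$, so all four theorems apply. For thin
defects, Eq. (\ref{47}) becomes
\be
\label{50}
w\,\Phi_1-(1-w)\,\Phi_2-\mu\,(x_1-x_2)=\frac\theta w\,\ln\frac{-\ln w}{u_0}\;.
\ee
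Here $x_f=\langle e_{0f}\rangle$ and
$\Phi_f=\sum_{j\neq0}\Phi_{0j}\langle e_{0f}e_{jf}\rangle$ are the exact averages in the
replicas, averaged over translations. Setting $\theta=0$ and factorizing the pair
averages returns the mean-field equation for the chemical potential in
Ref. \cite{YY22}.

In that work, the upper nucleation temperature is the point where $w$ reaches zero. By
(\ref{46}), there is no such point at finite $\mu$ and $\theta>0$. In particular,
there is none for annealed thin defects of finite volume with a given a priori
coverage.

\section{Limits of validity}

Three assumptions have been used: thinness (for Theorem 3), random orientation, and
the bound (\ref{24}). To test the last two, consider the scalar Hamiltonian
\be
\label{51}
H(\xi)=J\int\cos(2\pi r_d)\,\xi(r)\,dr\;,
\ee
with no internal degrees of freedom. It represents a periodic lattice potential
acting on the defects. Here $\om_{fr}[u]=\widetilde\om(w)=0$, so that both (\ref{25})
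and (\ref{27}) predict $\Om_D/V\to0$.

\vskip 2mm
{\bf Theorem 5}. Fix $T$ and $u_0$, and put $\om_D=\limsup_{V\to\infty}\Om_D/V$.

(i) For model (\ref{49}) with $\Phi=0$ and $\mu\neq0$, at any fixed $\Gamma$ and
$\theta$, the potential $\om_D$ lies below
$\min_w\{\widetilde\om(w)+\theta I(w)\}$ by a positive amount independent of $L$.

(ii) For model (\ref{51}) with parallel defects, $g\equiv1$, and $\rho\leq1/8$, at any
fixed $\theta$, the potential $\om_D$ lies below zero by a positive amount independent
of $L$ and $\Gamma$.

(iii) For model (\ref{51}) with the Haar measure $Q$, let $L\to\infty$ and let $\Gamma$
shrink to the origin. If $\theta\ln L\leq J/(5d^2)$, then $\limsup\om_D\leq-J/10$.

\vskip 2mm
All three statements follow from (\ref{16}). In case (i),
$\Om(\xi)=\sum_j\widetilde\om(\xi_{j1})$, where
$$
\widetilde\om(w)=-T\ln\left[\left(1+e^{\mu w/T}\right)
\left(1+e^{\mu(1-w)/T}\right)\right]\;.
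$$
On $[0,1]$ we have $\widetilde\om''\leq-2c_0$ for some $c_0>0$. Take the constant
coverage corresponding to a minimizer $w$, which lies in $(0,1)$ by (\ref{46}). Then
$E_u\widetilde\om(\xi_{01})\leq\widetilde\om(w)-c_0\,{\rm Var}\,\xi_{01}$. By (\ref{48}),
this variance is the integral of $w^{2-\gamma(r-r')}-w^2\geq0$ over $r$ and $r'$ in one
cell. For fixed $\Gamma$, continuity of translations in $L^1$ shows that
$\gamma(s)\to1$ as $s\to0$, uniformly in $L\geq2$. The variance is therefore bounded
away from zero, which proves (i).

For the other two cases, note that an inhomogeneous Poisson ensemble has
\be
\label{52}
E_u\,\xi(r)=\exp\left\{-\,\frac1v\int Q(dg)\int_{gK}u(r-s,g)\,ds\right\}\;.
\ee
In case (ii), take $u=u_0(1+\alpha\cos2\pi x_d)$ with small $\alpha>0$. Since
$|s_d|\leq1/8$ on $K$, the mean of $\cos2\pi s_d$ over $K$ is at least $1/\sqrt2$. The
mean energy per site is then at most $-\alpha Ju_0e^{-u_0}/(2\sqrt2)+O(\alpha^2)$, and
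the entropy term is $O(\alpha^2)$, both uniformly in $L$ and $\Gamma$. A sufficiently
small $\alpha$ proves (ii).

In case (iii), let $N$ be the set of rotations with $\|g-1\|\leq L^{-2}$. The group
$SO(d)$ has dimension $d(d-1)/2$, so $\ln[1/Q(N)]=d(d-1)\ln L+O(1)$. Take $u=1/Q(N)$
when $g\in N$ and $\cos2\pi x_d>0$, and $u=0$ otherwise. As $L\to\infty$, we have
$s_d\to0$ uniformly for $s\in gK$ and $g\in N$. By (\ref{52}), $E_u\xi(r)$ tends to
$e^{-1}$ where $\cos2\pi r_d>0$, and to $1$ where $\cos2\pi r_d<0$. The mean energy per
site thus tends to $-(1-e^{-1})J/\pi<-J/5$. The entropy term per site is
$$
\theta\left[\frac12\ln\frac{1}{u_0Q(N)}-\frac12+u_0\right]=
\frac{d(d-1)}{2}\,\theta\ln L+O(\theta)\;,
$$
which is below $J/10$ for large $L$. This proves (iii).

Thus the homogeneous description holds for every Hamiltonian of the class (\ref{8}) when
$Jv\leq\frac15T_D\ln L$, and it can fail when $Jv\geq5d^2\,T_D\ln L$. In the latter
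regime, the energy gained by aligning a defect with the lattice outweighs the loss of
its orientational entropy.

\section{Conclusion}

The averaging over phase configurations can be performed without shrinking the defects
to zero volume. For long, randomly oriented defects, the grand potential is the minimum
of a frozen potential plus an entropy term. Thin defects lead to the replica
Hamiltonians, with the error bound (\ref{27}) and with Eq. (\ref{47}) for the geometric
probability. The prescription of Ref. \cite{YY22} is the limit in which the entropy term
disappears.

The theory has definite limits. It concerns lattice Hamiltonians of finite range, so it
does not include long-range elastic forces between dislocations. Thinness is measured
against the length on which the Hamiltonian resolves the indicator function. If that
length is one lattice spacing, a defect several spacings thick must be treated by
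Theorem 2 rather than by Theorem 3. No convergence rate is given in Theorem 2, and the
exponents in (\ref{27}) are not claimed to be optimal. The threshold (\ref{24}) is sharp
only up to a constant factor, and the behavior of the mixture in the intermediate range
remains open.

\end{document}
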